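\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Nil}{\mathbf{Nil}}
\newcommand{\types}{\mathbf{types}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\cre}{\operatorname{cr}}
\newcommand{\To}{\longrightarrow}

\begin{document}

\title{Nilpotent models of optimal class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Secondary homotopy groups model $(n-1)$-connected $(n+1)$-types by groups of nilpotency class $2$. For $(n+k)$-types a theorem of Curtis gives models of class $2^k$. We construct functorial models of class $O(2^{k/2})$ for all $n\geq2$ and show that this order of growth is optimal. For $n\geq 7$ we determine the least possible class for every $k$.
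\end{abstract}

\maketitle

\section*{Introduction}

The secondary homotopy groups of Baues and Muro \cite{BMu} are functorial algebraic models of $(n-1)$-connected $(n+1)$-types. For $n\geq2$ they consist of groups of nilpotency class $2$, so a second Postnikov stage costs only one step away from abelian groups. In this paper we determine the cost of any number of stages.

Let $c(n,k)$ be the least $c$ such that every $(n-1)$-connected $(n+k)$-type is the classifying space of a simplicial group of nilpotency class $\leq c$. Curtis's connectivity theorem \cite{Cu65} gives $c(n,k)\leq 2^k$ for $n\geq 2$. We show that the correct exponent is about half as large. Put
$$\sigma(k)=\#\{\,1\leq i\leq k\;;\; i\equiv 1,2,3\text{ or }7 \bmod 8\,\},$$
so that $k/2\leq\sigma(k)\leq(k+3)/2$. Our main result is
$$c(n,k)=2^{\sigma(k)}\qquad\text{for all } n\geq7,\ k\geq 0,$$
together with
$$2^{\sigma(k)-3}\leq c(n,k)\leq 2^{\sigma(k)+4}\qquad\text{for all } n\geq2,\ k\geq0.$$
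For $n\geq 7$ and $k=0,1,\dots,8$ the values are $1,2,4,8,8,8,8,16,16$. There is no stable range hypothesis. The models which realize the upper bounds are functorial on pointed spaces, and they are compatible with tracks of all orders and with fiber sequences.

The main topological step concerns the inclusion of the $(c+1)$-st term of the lower central series into the Kan loop group. This subgroup has non-trivial homotopy well inside the range of interest. We prove that the inclusion is nevertheless naturally null in that range. Stably this comes from Adams's vanishing line. To pass to spaces we cut the Goodwillie tower into blocks of layers $m\leq j<2m$ and apply the stable result to one block at a time. The nullhomotopy yields a retraction from the nilpotent quotient of a type back to the type, and one pushout of nilpotent groups turns the retraction into a model. The lower bounds come from iterating Adams's self-map of the Moore space.

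We do not determine $c(n,k)$ exactly for $n\leq6$; the formula for $n\geq 7$ fails for $n=2$, see Remark \ref{n2}. Unlike the models of \cite{BMu}, ours are not given by explicit generators, and the functor is a section of the classifying space functor rather than an equivalence of categories.

\subsection*{Further connections with the literature}

Curtis's bound is the best earlier one known to us. It is the starting point of Baues and Mikhailov \cite{BMi}, who classify reduced simplicial groups of class $2$. Ivanov, Romanovskii and Semenov \cite{IRS} reprove the underlying connectivity theorem for Lie powers and show that it is sharp. Hence the bound cannot be lowered by improving that estimate.

The identification of the mod $p$ lower central series spectral sequence with the Adams spectral sequence is due to Bousfield, Curtis, Kan, Quillen, Rector and Schlesinger \cite{6A}. Section \ref{stable} derives from their work the integral form that we need, which is probably known to experts. The stabilizations of the nilpotent quotients occur as ring spectra in Schwede \cite{Sch}. Mathew \cite{Ma} applies vanishing lines to Postnikov sections in order to bound torsion exponents, and Proposition \ref{null} is an argument of the same kind.

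The Goodwillie tower is compared with the lower central series by Biedermann and Dwyer \cite{BD} and by Mauer-Oats \cite{MO}. The homotopy nilpotency of \cite{BD} is a different notion from ours, since all infinite loop spaces have class $1$ in their sense. That the blocks of a Goodwillie tower are infinite loop spaces is known, compare Arone, Dwyer and Lesh \cite{ADL}. The stable elements used for the lower bounds are those of Adams \cite{AdJ}.

\section{Nilpotent models of homotopy types}

A space or spectrum is \emph{$d$-connective} if $\pi_i=0$ for $i<d$. A map is \emph{$d$-connected} if its homotopy fibers are $d$-connective. Limits, colimits and natural transformations are taken in the $\infty$-categorical sense, except when we work with explicit simplicial groups. Given $n\geq2$ and $k\geq0$ we write $\tau=\tau_{\leq n+k}$ for the Postnikov section. We denote by $\types_n^k$ the $\infty$-category of pointed $n$-connective spaces $X$ with $X\simeq\tau X$.

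Let $\Gamma_r$ be the lower central series, with $\Gamma_1G=G$. Simplicial groups with $\Gamma_{c+1}=1$ form a model category \cite[II.4]{Qu}, whose $\infty$-category we call $\Nil_c$. The classifying space functor $B$ from $\Nil_c$ to pointed connected spaces detects equivalences. It preserves limits, filtered colimits and geometric realizations. Its left adjoint is
$$LX=GX/\Gamma_{c+1}GX,$$
where $GX$ is the Kan loop group.

\begin{defn}
A \emph{model of class $c$} for $X$ is an object $N$ of $\Nil_c$ with an equivalence $BN\simeq X$.
\end{defn}

\begin{thm}\label{main}
Let $n\geq2$, $k\geq0$, and
$$c=\begin{cases}2^{\sigma(k)},& n\geq7,\\ 2^{\sigma(k)+4},& 2\leq n\leq6.\end{cases}$$
There is a functor $\Pi\colon\types_n^k\to\Nil_c$ with a natural equivalence $B\Pi X\simeq X$.
\end{thm}

\begin{thm}\label{sharp}
For $n\geq6$ and $k\geq0$ the type $\tau S^n$ has no model of class less than $2^{\sigma(k)}$.
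\end{thm}

These theorems are proved in Sections \ref{models} and \ref{lower}.

\begin{cor}
For $n\geq7$ we have $c(n,k)=2^{\sigma(k)}$. For all $n\geq2$ we have $2^{\sigma(k)-3}\leq c(n,k)\leq2^{\sigma(k)+4}$.
\end{cor}

\begin{proof}
Only the lower bound for $n<6$ remains. It is trivial for $k\leq4$. Otherwise $\tau_{\leq n+k}S^6$ lies in $\types_n^k$ and needs class at least $2^{\sigma(k+n-6)}$. Moreover $\sigma(k+n-6)\geq\sigma(k-4)\geq\sigma(k)-3$.
\end{proof}

The functor $\Pi$ can be made strict and defined on all spaces, as secondary homotopy groups are. Let $X\langle n\rangle$ be the $n$-connective cover of $X$.

\begin{cor}
Let $c$ be as in Theorem \ref{main}. There is an ordinary functor $\Pi_{n,k}$ from pointed topological spaces to simplicial groups of class $\leq c$ which induces the functor of $\infty$-categories $X\mapsto\Pi\tau(X\langle n\rangle)$. In particular it acts on tracks of all orders. It takes fiber sequences of objects of $\types_n^k$ to homotopy fiber sequences.
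\end{cor}

\begin{proof}
A diagram in the $\infty$-category of a combinatorial model category, indexed by a small category, is equivalent to a strict diagram \cite[1.3.4.25]{Lu}. Apply this to $X\mapsto\Pi\tau(X\langle n\rangle)$ on finite pointed simplicial sets. Extend the strict functor by taking the colimit over finite subcomplexes, and precompose with the singular complex. The result has the required homotopy type, because $X\mapsto\Pi\tau(X\langle n\rangle)$ preserves filtered colimits. This property and the last assertion can both be checked after applying $B$, where they are clear.
\end{proof}

\section{The lower central series of the loop group}

For a pointed connected space $X$ we have a fiber sequence
$$\Phi_rX=B\Gamma_rGX\To X\To T_rX=B(GX/\Gamma_rGX).$$
Thus $\Phi_1=\Id$ and $T_{c+1}=BL$. These functors preserve filtered colimits, and $T_r$ is $(r-1)$-excisive \cite{BD}.

The map $X\to T_rX$ does not depend on a base point. To see this, replace $GX$ by the loop groupoid of \cite{DK} and divide by $\Gamma_r$ of each vertex group. Then $T_r$ is a functor of unpointed connected spaces, and the fiber of $X\to T_rX$ through $x\in X$ is $\Phi_r(X,x)$.

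For any simplicial group $H$ the counit $GBH\to H$ gives a map $\Phi_aBH\to B\Gamma_aH$. Since $\Gamma_a\Gamma_bG\subset\Gamma_{ab}G$, we obtain natural maps over the identity
\begin{equation}\label{comp}
\Phi_a\Phi_b\To\Phi_{ab},
\end{equation}
compatible with the inclusions when $a$ and $b$ vary.

For a free group $G$ we have $\Gamma_rG/\Gamma_{r+1}G=\Lie_r(G_{ab})$, the degree $r$ part of the free Lie ring. Iterated Lazard elimination \cite[II.2.9]{Bo} provides a set of \emph{basic words} $w$ in $j$ letters, containing the letters themselves, such that for free abelian groups $A_1,\dots,A_j$
\begin{equation}\label{hall}
\Lie_r(A_1\oplus\dots\oplus A_j)=\bigoplus_{w}\Lie_{r/|w|}(A_w).
\end{equation}
Here $|w|$ is the length of $w$, and $A_w$ is the tensor product of the $A_i$ with one factor for each letter occurring in $w$. It is embedded by the bracket $w$. Lie powers of non-integral degree are zero.

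\begin{thm}[Curtis \cite{Cu63,Cu65}]\label{curtis}
Let $d\geq1$. If $A$ is a $d$-connective free simplicial abelian group, then $\Lie_rA$ is $(d+\lceil\log_2r\rceil)$-connective. If $G$ is a $d$-connective free simplicial group, then $\Gamma_rG$ is $(d+\lceil\log_2r\rceil)$-connective.
\end{thm}

Hence $\Phi_r$ raises the connectivity of simply connected spaces by at least $\lceil\log_2r\rceil$. We will need a relative version.

\begin{lem}\label{wedge}
Let $Y$ be simply connected, let $W$ be $i$-connective with $i\geq2$, and let $r\geq 2$ and $s=\lceil\log_2r\rceil$. Then $T_rY\vee W\to T_r(Y\vee W)$ is $(i+s)$-connected.
\end{lem}

\begin{proof}
Put $Y'=Y\vee W$. Filter the kernel of the split surjection $\Gamma_rGY'\to\Gamma_rGY$ by its intersections with $\Gamma_RGY'$ for $R\geq r$. By Theorem \ref{curtis} these become arbitrarily highly connected. By (\ref{hall}) the quotients are sums of groups $\Lie_{R/|w|}(A_w)$, where $A_1=(GY)_{ab}$, $A_2=(GW)_{ab}$, and $w$ involves the second letter. Such a group has connectivity at least
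$$(i-1)+(|w|-1)+\log_2(R/|w|)\geq i-1+\log_2r.$$
So the kernel is $(i-1+s)$-connective, and $\Phi_rY\to\Phi_rY'$ is $(i+s-1)$-connected. Since $Y\to Y'$ is $(i-1)$-connected, so is $T_rY\to T_rY'$.

Let $Q=T_rY\times_{T_rY'}Y'$. Then $Y\to Q$ is $(i+s-1)$-connected. Therefore
$$T_rY\vee W=T_rY\cup_YY'\To T_rY\cup_QY'$$
is $(i+s)$-connected. The fiber of $T_rY\cup_QY'\to T_rY'$ is the join of an $(i-1)$-connective space with the $(s+2)$-connective space $\Phi_rY'$. It is thus $(i+s+2)$-connective.
\end{proof}

\section{The stable lower central series}\label{stable}

Let $\Psi$ be a functor on pointed sets with $\Psi(*)=*$. Applying $\Psi$ degreewise to spheres gives a spectrum $\partial\Psi=\{\Psi(S^q)\}$. The construction $\partial$ preserves finite products, and it takes short exact sequences of group-valued functors to cofiber sequences.

Let $FY$ be the free group on a pointed set $Y$, with the base point as unit, and let $\Z Y$ be its abelianization. We define
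$$J_r=\partial(\Gamma_rF).$$
Then $J_1$ is the sphere spectrum $S$, and $J_r$ is $\lceil\log_2r\rceil$-connective. Moreover $J_r/J_{r+1}=\partial\Lie_r$, where $\Lie_r$ is applied to $\Z Y$.

Fix a prime $p$. In this section spectra are localized at $p$ and homology has coefficients in $\F_p$. Let $\Gamma_r^{(p)}$ be the restricted mod $p$ lower central series and let $K_r=\partial(\Gamma_r^{(p)}F)$. Then $K_r/K_{r+1}=\partial\Lie_r^{\res}$, where $\Lie^\res$ is the free restricted Lie algebra on $\Z Y/p$. Put
$$\bar J_s=J_{p^s}/J_{p^{s+1}},\qquad \bar K_s=K_{p^s}/K_{p^{s+1}}.$$
We use the following results of \cite{6A}.
\begin{itemize}
\item[(A)] The spectrum $\partial\Lie^\res_r$ is trivial unless $r$ is a power of $p$. The admissible monomials of length $s$ in the lambda algebra form a basis of $\pi_*\bar K_s$.
\item[(B)] For a connective spectrum $X$ of finite type, the homotopy spectral sequence of the tower $\{K_{p^s}\wedge X\}_s$ has the $E^2$-term of the mod $p$ Adams spectral sequence of $X$.
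\end{itemize}
The lambda algebra has one generator of degree $0$, and its other generators have degree $\geq2p-3$. In an admissible monomial the generator of degree $0$ may follow any generator, but may be followed only by itself.

\begin{prop}\label{adams}
The following hold for $s\geq0$.
\begin{enumerate}
\item The map $J_{p^s}\to J_r$ is an equivalence if $p^{s-1}<r\leq p^s$.
\item For $s\geq1$, $\bar J_s$ is a finite type wedge of suspensions of $H\F_p$.
\item The spectrum $J_{p^s}$ is $(2p-3)s$-connective.
\item The map $J_{p^{s+1}}\to J_{p^s}$ is zero in homology.
\end{enumerate}
\end{prop}

The proof uses the following observation, in which $d^1$ denotes the first differential of the tower.

\begin{lem}\label{chase}
Let $h_*$ be a homology theory with $h_dJ_{p^i}=0$ for large $i$. Suppose that
$$h_{d+1}\bar J_{i-1}\xrightarrow{d^1}h_d\bar J_i\xrightarrow{d^1}h_{d-1}\bar J_{i+1}$$
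is exact for all $i>s$. Then $h_dJ_{p^{s+1}}\to h_dJ_{p^s}$ is zero.
\end{lem}

\begin{proof}
Let $i>s$ and $x\in h_dJ_{p^i}$. The image of $x$ in $h_d\bar J_i$ is a cycle, hence a boundary. So $x$ lifts to $h_dJ_{p^{i+1}}$ after we subtract an element coming from $h_{d+1}\bar J_{i-1}$. This subtraction does not change its image in $h_dJ_{p^{i-1}}$. Therefore all the groups $h_dJ_{p^i}$, $i>s$, have the same image in $h_dJ_{p^s}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{adams}]
The spectrum $\partial\Lie_r$ is an $H\Z$-module of finite type. Multiplication by $p$ on $\Z S^q$ induces multiplication by $p^r$ on $\Lie_r$. Stable derived functors are additive, so it also induces multiplication by $p$ on $\pi_*\partial\Lie_r$. Hence these groups are killed by $p$ for $r\geq2$.

By Jacobson's formula and the standard basis of a free restricted Lie algebra, there is a natural bijection
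\begin{equation}\label{jac}
(\Lie_r/p)\times\Lie^\res_{r/p}\To\Lie^\res_r,\qquad(x,y)\mapsto x+y^{[p]}.
\end{equation}
With (A) this shows that $\partial\Lie_r=0$ unless $r$ is a power of $p$. Now (1) and (2) follow, and $\bar J_s\simeq\partial\Lie_{p^s}$.

For $s\geq1$, (\ref{jac}) gives $\bar K_s\simeq\bar J_s/p\vee\bar K_{s-1}$. An admissible monomial of length $s$ and degree less than $(2p-3)s$ ends with the generator of degree $0$. So $\pi_*\bar K_s$ and $\pi_*\bar K_{s-1}$ have the same finite dimension in those degrees. It follows that $\bar J_s$ is $(2p-3)s$-connective, which implies (3).

For (4), put $K_{1/p}=K_1$ and $\bar K_{-1}=0$. The function $x\mapsto x^p$ defines the horizontal maps of the commutative square of towers on the left.
$$\xymatrix{J_{p^s}\ar[r]^p\ar[d]&J_{p^s}\ar[d]\\K_{p^{s-1}}\ar[r]^\theta&K_{p^s}}\qquad\qquad
\xymatrix{\Lie_{p^s}\ar[r]^p\ar[d]_0&\Lie_{p^s}\ar[d]\\ \Lie^\res_{p^{s-1}}\ar[r]^{[p]}&\Lie^\res_{p^s}}$$
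The upper map of towers is multiplication by $p$, because the group law induces the addition in spectra. On layers we get $\partial$ of the square on the right. That square factors vertically through the row $0\to\Lie_{p^s}/p$. By (\ref{jac}), $\theta$ is therefore split injective on layers, and the map of horizontal cofibers is an equivalence on layers. We obtain a short exact sequence of $d^1$-complexes
$$0\To H_*\bar K_{s-1}\To H_*\bar K_s\To H_*(\bar J_s/p)\To0.$$

By (B) for $X=H\F_p$, the complex $H_*\bar K_\bullet$ is exact at every $s\geq1$. The long exact sequence shows that the same holds for $H_*(\bar J_\bullet/p)$. Since $H\F_p\wedge S/p\simeq H\F_p\vee\Sigma H\F_p$, this last complex contains $H_*\bar J_\bullet$ as a direct summand. Lemma \ref{chase} now gives (4).
\end{proof}

Put $\sigma_2=\sigma$. Put $\sigma_3(k)=\lfloor(k+2)/4\rfloor$ for $k\neq6$, and $\sigma_3(6)=1$. For $p=2,3$ the cohomology of the Steenrod algebra satisfies
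\begin{equation}\label{vanish}
\Ext^{i,i+d}(\F_p,\F_p)=0\quad\text{for }0<d\leq k,\ i>\sigma_p(k).
\end{equation}
For $p=2$ this is Adams's theorem \cite{AdP}, see \cite[3.4.5]{Ra}. It gives vanishing for $0<d<2i-\varepsilon$, where $\varepsilon=1,1,2,3$ for $i\equiv0,1,2,3\bmod 4$. For $p=3$ it follows from Liulevicius's vanishing for $0<d<4i-2$ \cite{Li63}, together with $\Ext^{2,8}=0$ \cite{Li62}.

\begin{prop}\label{null}
Let $p=2$ or $3$, $k\geq0$ and $s\geq\sigma_p(k)$. Then the map $J_{p^{s+1}}\to\tau_{\leq k}J_{p^s}$ is null.
\end{prop}

\begin{proof}
If $s=0$ then $k<2p-3$, and we use Proposition \ref{adams} (3). Let $s\geq1$. The spectrum $J_{p^{s+1}}$ is $1$-connective with finite homotopy groups. So it has a finite $k$-skeleton $W$ with cells in dimensions $1,\dots,k$. It suffices to show that $[W,J_{p^{s+1}}]\to[W,J_{p^s}]$ is zero.

By Proposition \ref{adams}, the tower $J_p\leftarrow J_{p^2}\leftarrow\cdots$ is an Adams resolution of $J_p$, the fiber of $S\to H\Z$. For the theory $h_*=[W,-]_*$ and $i\geq2$, the homology of the $d^1$-complex at $h_0\bar J_i$ is therefore
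$$\Ext^{i-1,i-1}(H^*J_p,H^*W).$$
The Adams $E^2$-term of $H\Z$ is concentrated in stem $0$. Hence
$$\Ext^{i-1,i-1+d}(H^*J_p,\F_p)\cong\Ext^{i,i+d}(\F_p,\F_p)\quad\text{for }d>0.$$
Filtering $H^*W$ by degree and using (\ref{vanish}), we find exactness for all $i>s$. Now apply Lemma \ref{chase}.
\end{proof}

\section{Blocks of the Goodwillie tower}

We use the calculus of \cite{Go2,Go3} for reduced functors $\Psi$ on pointed simply connected spaces which preserve filtered colimits. We write $P_j\Psi$, $D_j\Psi$, $\partial_j\Psi$ and $\cre_j\Psi$ for the approximations, layers, derivatives and cross effects. We need the following standard facts.
\begin{itemize}
\item[(G1)] $P_j$ preserves finite limits, $D_j\Psi(X)=\Omega^\infty(\partial_j\Psi\wedge X^{\wedge j})_{h\Sigma_j}$, and
$$\pi_i\partial_j\Psi=\operatorname{colim}_q\pi_{i+j(q+1)}\cre_j\Psi(S^{q+1},\dots,S^{q+1}).$$
\item[(G2)] If $\Psi\to\Psi'$ is $(md-C)$-connected on $d$-connective spaces, with $C$ independent of $d$, then $P_{m-1}\Psi\simeq P_{m-1}\Psi'$.
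\item[(G3)] The map $X\to P_{m-1}\Id(X)$ is $(m(d-1)+1)$-connected if $X$ is $d$-connective and $d\geq2$.
\end{itemize}

Let $\Psi_{\geq m}$ be the fiber of $\Psi\to P_{m-1}\Psi$. For $m<m'$ let the \emph{block} $\Psi_{[m,m')}$ be the fiber of $P_{m'-1}\Psi\to P_{m-1}\Psi$. There is a fiber sequence
\begin{equation}\label{block}
\Psi_{\geq m'}\To\Psi_{\geq m}\To\Psi_{[m,m')}.
\end{equation}
Since $G\Sigma Y=FY$, we have $\partial_1\Phi_r=J_r$. Since $T_r$ is $(r-1)$-excisive, $(\Phi_r)_{\geq m}=\Id_{\geq m}$ for $m\geq r$. So the tower of $\Phi_r$ converges by (G3).

In the rest of this section all cross effects are evaluated at $(S^{q+1},\dots,S^{q+1})$, $q\geq1$.

\begin{lem}\label{cross}
For $j\geq1$ there are a wedge $V$ of $(jq+1)$-spheres and a map $g\colon V\to\cre_j\Phi_j$ with the following property. For any $r\geq1$ and $a=\lceil r/j\rceil$, the map
$$\Phi_aV\To\cre_j\Phi_{aj}\To\cre_j\Phi_r$$
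induced by $g$ and (\ref{comp}) is $(j+1)q$-connected.
\end{lem}

\begin{proof}
Let $Y=Y_1\vee\dots\vee Y_j$ with $Y_i=S^q$. Let $W$ be a wedge of copies of $Y_1\wedge\dots\wedge Y_j$, indexed by the basic words in which each letter occurs exactly once. Put $V=\Sigma W$. Reading these words as iterated commutators defines a homomorphism $h\colon FW\to\Gamma_jFY$. It is killed by each projection $FY\to F(Y/Y_i)$.

The cube defining a cross effect is split. So the cross effect of a group-valued functor is the intersection of the kernels of these projections, and it is exact in the functor. We take $g=Bh$. The map in the statement is then the classifying map of $\Gamma_aFW\to\cre_j\Gamma_rF$.

Filter the source by $\Gamma_{\lceil R/j\rceil}FW$ and the target by $\cre_j\Gamma_RF$, for $R\geq r$. By Theorem \ref{curtis} both filtrations become arbitrarily highly connected. On the $R$-th quotients we get
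$$\Lie_{R/j}(\Z W)\To\cre_j\Lie_R(\Z Y_1,\dots,\Z Y_j).$$
By (\ref{hall}) both sides have the summand $\bigoplus_w\Lie_{R/j}(A_w)$, where $w$ runs over the words indexing $W$. On this summand the map is the identity. All other summands are Lie powers of tensor products with at least $j+1$ factors $\Z S^q$, so they are $(j+1)q$-connective. Hence the map of groups is $((j+1)q-1)$-connected.
\end{proof}

\begin{cor}\label{layers}
Let $X$ be $d$-connective, $d\geq2$, and let $a=\lceil r/j\rceil$.
\begin{enumerate}
\item $D_j\Phi_r(X)$ is $(j(d-1)+1+\lceil\log_2a\rceil)$-connective.
\item The map $\Phi_rX\to\Omega^\infty(J_r\wedge X)$ is $(2d-1)$-connected.
\item Localized at $p$, the space $D_j\Phi_r(X)$ is $(j(d-1)+1+(2p-3)s)$-connective, where $s\geq0$ is least with $jp^s\geq r$.
\end{enumerate}
\end{cor}

\begin{proof}
By Lemma \ref{cross}, (G1) and Theorem \ref{curtis}, $\partial_j\Phi_r$ is $(1-j+\lceil\log_2a\rceil)$-connective. This gives (1). Part (2) follows from (1) and convergence. By (2), in the range which computes $\partial_j\Phi_r$ the homotopy of $\Phi_aV$ is that of $J_a\wedge V$. So (3) follows in the same way from Proposition \ref{adams} (1) and (3).
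\end{proof}

The next result allows us to treat a whole block as a single stable layer.

\begin{prop}\label{blocks}
Let $p$ be a prime and $p^t\leq m<m'\leq\min(2m,p^{t+1})$. There is a spectrum-valued functor $E$ which takes $d$-connective spaces to $(m(d-1)+1)$-connective spectra, and there are natural $p$-local equivalences
$$\Omega^\infty(J_{p^{u-t}}\wedge E)\To(\Phi_{p^u})_{[m,m')},\qquad u\geq t.$$
They are compatible with the maps of the towers as $u$ varies.
\end{prop}

\begin{proof}
Let $U=\Id_{\geq m}$ and $a=p^{u-t}$. As $T_m$ is $(m-1)$-excisive, the map $U\to\Id$ lifts canonically to $\Phi_m$. As $am\geq p^u$, we get maps
$$\psi\colon\Phi_aU\To\Phi_a\Phi_m\To\Phi_{am}\To\Phi_{p^u},$$
compatible as $u$ varies.

By (G3) and Corollary \ref{layers} (2), on $d$-connective spaces $\Phi_aU$ is $(m(d-1)+1)$-connective and $\Phi_aU\to\Omega^\infty(J_a\wedge U)$ is $(2m(d-1)+1)$-connected. Since $m'\leq2m$, (G2) gives
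$$P_{m-1}(\Phi_aU)\simeq *,\qquad P_{m'-1}(\Phi_aU)\simeq\Omega^\infty(J_a\wedge E),\qquad E=P_{m'-1}\Sigma^\infty U.$$
The case $a=1$ shows that the derivatives of $E$ are $\partial_j\Id$ for $m\leq j<m'$, and zero otherwise. This proves the connectivity of $E$. The map in the statement is induced by $\psi$. It remains to prove that $\partial_j\psi$ is a $p$-local equivalence for $m\leq j<m'$.

Call a map depending on $q$ \emph{good} if it is a $p$-local isomorphism on $\pi_i$ for $i\leq(j+1)q-C$, with $C$ independent of $q$. By (G1) it suffices to show that $\cre_j\psi$ is good. The functors $P_{m-1}\Id$, $T_m$ and $T_j$ have trivial $j$-th cross effect. So $\cre_jU$, $\cre_j\Phi_m$ and $\cre_j\Phi_j$ are all equivalent to $\cre_j\Id$. Lemma \ref{cross} with $r=1$ then says that $g$ gives a good map $V\to\cre_jU$. Consider
$$\Phi_aV\To\Phi_a(\cre_jU)\To\cre_j(\Phi_aU)\xrightarrow{\cre_j\psi}\cre_j\Phi_{p^u}.$$

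Every space to which $\Phi_a$ is applied here is $mq$-connective, and $2m\geq j+1$. In the relevant degrees we may therefore replace $\Phi_a$ by $\Omega^\infty(J_a\wedge-)$. By Freudenthal's theorem, $\Sigma^\infty$ commutes in these degrees with the split total fiber $\cre_j$. Hence the first two maps are good.

By naturality the whole composite equals
$$\Phi_aV\To\Phi_{a'}V\To\cre_j\Phi_{p^u},\qquad a'=\lceil p^u/j\rceil,$$
where the second map is that of Lemma \ref{cross}. From $p^t\leq j<p^{t+1}$ we get $a/p<a'\leq a$. So $J_a\to J_{a'}$ is a $p$-local equivalence by Proposition \ref{adams} (1). Thus the composite is good, and so is $\cre_j\psi$.
\end{proof}

\section{A natural retraction}

In this section and the next, $n$, $k$ and $c$ are as in Theorem \ref{main}. We abbreviate $\Phi=\Phi_{c+1}$ and $T=T_{c+1}$.

\begin{thm}\label{nullnat}
The natural transformation $\Phi X\to X\to\tau X$ of functors on pointed $n$-connective spaces is null.
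\end{thm}

The proof needs some numerical estimates. For $p=2$ put $m_i=2^i$ and $t_i=i$. For $p=3$ let $m_0,m_1,\ldots$ be the sequence $1,2,3,6,9,18,27,\dots$ of numbers $3^t$ and $2\cdot3^t$, and put $t_i=\lfloor i/2\rfloor$. In both cases Proposition \ref{blocks} applies to $(m,m',t)=(m_i,m_{i+1},t_i)$. Put
$$l_i=(m_i-1)(n-1).$$

\begin{lem}\label{numbers}
Each prime $p$ satisfies one of the following conditions, and every $p\geq5$ satisfies the second.
\begin{enumerate}
\item We have $p\leq3$, and there is $u$ with $p^u\leq c$ such that
$$u-i-t_i\geq\sigma_p(k-l_i)\quad\text{whenever }l_i\leq k.$$
\item We have $jp^s\leq c$ whenever $j\geq1$, $s\geq0$ and $(j-1)(n-1)+(2p-3)s\leq k$.
\end{enumerate}
\end{lem}

\begin{proof}
For $p\leq3$ and $l_i\leq k$ let $\Delta_i=\sigma_p(k)-\sigma_p(k-l_i)$, a non-negative integer. The inequality in (1) reads
$$u-\sigma_p(k)\geq i+t_i-\Delta_i.$$

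Let $p=2$. From $k/2\leq\sigma(k)\leq(k+3)/2$ we get $\Delta_i\geq(l_i-3)/2$. If $n\geq7$, then $\Delta_1\geq2$, and $\Delta_i\geq3\cdot2^i-9/2\geq2i$ for $i\geq2$. So $u=\sigma(k)$ works. For any $n$ we have $\Delta_i\geq2^{i-1}-2\geq2i-4$. So $u=\sigma(k)+4$ works for $n\leq6$.

Let $p=3$. From $(k-2)/4\leq\sigma_3(k)\leq(k+2)/4$ we get $\Delta_i\geq(l_i-4)/4$.

Suppose $n\geq7$. Then $\Delta_1\geq1$. Also $\Delta_2\geq3$, because $l_2\geq12$. For $i\geq3$ we have $\Delta_i\geq(3m_i-5)/2\geq3i/2$. So we can take $u=\sigma_3(k)$, provided $3^u\leq2^{\sigma(k)}$. If $u=1$ then $k\geq2$, and if $u=2$ then $k\geq7$, so the inequality holds for $u\leq 2$. If $u\geq3$ then $k\geq4u-2$, and $3^u\leq2^{2u-1}\leq2^{\sigma(k)}$.

Suppose $n\leq6$ and $k\geq48$. We have $\Delta_i\geq\max(0,(m_i-5)/4)\geq i+t_i-5$. We take $u=\sigma_3(k)+5$. Then $3^u\leq3^{(k+22)/4}\leq2^{k/2+4}\leq c$.

In the remaining cases we prove (2). We have $j\leq2^{(j-1)(n-1)/2}$ for $n\geq3$, and $j\leq2\cdot2^{(j-1)/2}$ always. For $p\geq5$ we have $p^s\leq2^{(2p-3)s/2}$. Hence $jp^s\leq2^{k/2}$ if $n\geq3$, and $jp^s\leq2\cdot2^{k/2}$ if $n=2$. For $p=3$, $n\leq6$ and $k<48$ we have $s\leq15$. Hence $3^s\leq4\cdot2^{3s/2}$ and $j3^s\leq8\cdot2^{k/2}\leq c$.
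\end{proof}

\begin{proof}[Proof of Theorem \ref{nullnat}]
Both $\Phi$ and $\tau$ preserve filtered colimits. So we may work with functors on the small $\infty$-category of finite pointed $n$-connective complexes. We first prove the assertion after localizing at a prime $p$. All spaces below are simply connected, so localization preserves the fiber sequences (\ref{block}).

Suppose that $p$ satisfies Lemma \ref{numbers} (2). By Corollary \ref{layers} (3), every layer of $\Phi X$ is $p$-locally $(n+k+1)$-connective. By convergence, $\tau\Phi X$ is then $p$-locally contractible.

Suppose that $p$ satisfies Lemma \ref{numbers} (1). Choose an objectwise $(n+k)$-connected map $\Phi'\to\Phi$, where $\Phi'$ is built from cells $\operatorname{Map}(X,-)_+\wedge D^i$ with $i\leq n+k$. This is the usual CW approximation, carried out in the functor category. It has two consequences.
\begin{itemize}
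\item[(a)] A map $\Phi'\to\Psi$ is null if its composite with $\Psi\to\tau\Psi$ is null.
\item[(b)] A map $\Phi\to\tau\Psi$ is null if its restriction to $\Phi'$ is null.
\end{itemize}
For (a), the map lifts to the $(n+k+1)$-connective fiber of $\Psi\to\tau\Psi$, and is then null cell by cell. For (b), the cofiber of $\Phi'\to\Phi$ is $(n+k+1)$-connective.

From now on all targets are localized at $p$. We claim:
\begin{itemize}
\item[(*)] If $l_i\leq k$, then $\Phi'\to\Id$ lifts to $(\Phi_{p^{u-i}})_{\geq m_{i+1}}$.
\end{itemize}

Let $i=0$. Since $p^u\leq c$, the map $\Phi'\to\Id$ factors through $\Phi_{p^u+1}\to\Phi_{p^u}$. On first layers this map is induced by $J_{p^u+1}\simeq J_{p^{u+1}}\to J_{p^u}$. As $u\geq\sigma_p(k)$, Proposition \ref{null} shows that the map of first layers is naturally null after applying $\tau$. By (a) and (\ref{block}) we get a lift to $(\Phi_{p^u})_{\geq2}$.

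Let $i\geq1$. By induction we have a lift to $(\Phi_{p^{u-i+1}})_{\geq m_i}$, which we map on to $(\Phi_{p^{u-i}})_{\geq m_i}$. The further composite to the block $[m_i,m_{i+1})$ factors through
$$(\Phi_{p^{u-i+1}})_{[m_i,m_{i+1})}\To(\Phi_{p^{u-i}})_{[m_i,m_{i+1})}.$$
By Proposition \ref{blocks} this is $\Omega^\infty$ of $J_{p^{s+1}}\wedge E\to J_{p^s}\wedge E$, with $s=u-i-t_i$. The values of $E$ are $(n+l_i)$-connective, so
$$\tau(J_{p^s}\wedge E)\simeq\tau((\tau_{\leq k-l_i}J_{p^s})\wedge E).$$
Since $s\geq\sigma_p(k-l_i)$, Proposition \ref{null} shows again that the map of blocks is naturally null after applying $\tau$. By (a) and (\ref{block}) we obtain (*).

Now take the first $i$ with $l_i>k$. By (*), $\Phi'\to\Id$ lifts to $\Id_{\geq m_i}$, which is $(n+k+1)$-connective by (G3). So $\Phi'\to\Id$ is null by (a), and $\Phi\to\tau$ is $p$-locally null by (b).

Finally we assemble the primes. The space $\tau X$ is naturally the fiber product of $\tau X_{(2)}$, $\tau X_{(3)}$ and $\tau X[1/6]$ over $\tau X_{\mathbb Q}$. We have seen that $\tau\Phi$ is contractible at every $p\geq5$. So the spaces of pointed natural maps from $\Phi$ to $\tau(-)[1/6]$ and to $\tau(-)_{\mathbb Q}$ are contractible. The nullhomotopies at $2$ and $3$ therefore combine to an integral one.
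\end{proof}

\begin{cor}\label{retract}
For pointed $n$-connective $X$ there is a natural map $\rho\colon TX\to\tau X$ whose composite with $X\to TX$ is naturally homotopic to the canonical map.
\end{cor}

\begin{proof}
Regard $T$ as a functor of unpointed $n$-connective spaces. The first projection $X\times_{TX}X\to X$ has fiber $\Phi(X,x)$ over $x$. Hence
$$X\times_{TX}X=\operatorname{colim}_{x\in X}\Phi(X,x).$$
On $\Phi(X,x)$ the first projection is constant at $x$, and the second is the canonical map to $X$. The nullhomotopy of Theorem \ref{nullnat} is natural in the pair $(X,x)$. Passing to the colimit over $x$, it gives a natural homotopy between the two projections composed with $X\to\tau X$.

So $X\to\tau X$ extends naturally over the pushout $Z$ of the two projections. The fibers of $Z\to TX$ are joins $\Phi X*\Phi X$. The space $\Phi X$ is $(n+\sigma(k)+1)$-connective, and $2\sigma(k)\geq k$. Thus these joins are $(n+k+1)$-connective, and $\tau Z\simeq\tau TX$. We define $\rho$ as $TX\to\tau TX\simeq\tau Z\to\tau X$. Since $\rho$ is a natural map under $X$, it preserves any base point coming from $X$.
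\end{proof}

\section{Construction of the models}\label{models}

Put $s=\lceil\log_2(c+1)\rceil$, so that $s\geq\sigma(k)+1$. The following lemma compares cell attachments in spaces with cell attachments in $\Nil_c$.

\begin{lem}\label{push}
Let $M$ be a connected object of $\Nil_c$. Let $BM\leftarrow Y\to Z$ be maps of pointed simply connected spaces, with $Y\to Z$ $\ell$-connected and $\ell\geq2$. Then
$$BM\cup_YZ\To B(M\sqcup_{LY}LZ)$$
is $(\ell+s)$-connected, where the pushout on the right is formed in $\Nil_c$.
\end{lem}

\begin{proof}
Consider the maps $Y\to Z$ for which the conclusion holds for every $M$ and every $Y\to BM$. This class is closed under cobase change, composition and sequential composition. The space $Z$ is obtained from $Y$ by attaching cells of dimension greater than $\ell$. So we may assume that $Z=*$ and that $Y=W$ is a wedge of spheres of dimension $\geq\ell$.

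Write both pushouts as realizations of bar constructions. Since $B$ preserves realizations, it suffices to show that
$$BM\vee W\To B(M\sqcup LW)$$
is $(\ell+s)$-connected for every $\ell$-connective $W$.

Both sides preserve realizations in $M$. Moreover $M$ is the realization of its resolution $(LB)^{\bullet+1}M$, as one sees by applying $B$. Hence we may assume that $M=LY'$ with $Y'$ simply connected. The map is then $TY'\vee W\to T(Y'\vee W)$, and Lemma \ref{wedge} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $X$ be in $\types_n^k$. The map $X\to TX$ is $(n+s)$-connected, and by Corollary \ref{retract} it has a natural retraction $\rho\colon TX\to X$. So $\rho$ is $(n+s+1)$-connected. Define $N(X)$ by the following pushout in $\Nil_c$, where $\epsilon$ is the counit.
$$\xymatrix{LBLX=LTX\ar[r]^-{L\rho}\ar[d]_\epsilon&LX\ar[d]\\LX\ar[r]&N(X)}$$
The right vertical map is adjoint to a natural map $X\to BN(X)$. This is the map of Lemma \ref{push} for $M=LX$, $Y=BM$ and $Z=X$. It is therefore $(n+2s+1)$-connected. Since $2s\geq k+2$, it induces an equivalence $X\simeq\tau BN(X)$.

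Let $\Pi X$ be the $(n+k)$-coskeleton of $N(X)$. Coskeleta are formed by limits, so $\Pi X$ still has class $\leq c$. Its classifying space is $\tau BN(X)\simeq X$.
\end{proof}

\section{Sharpness of the nilpotency class}\label{lower}

We say that a map $X\to Y$ has \emph{weight} $r$ if it lifts to $\Phi_rY$. By (\ref{comp}), a composite of maps of weights $a$ and $b$ has weight $ab$. A map from a sphere has weight $2$ if its Hurewicz image is zero.

By adjunction, any map from $Y$ to the classifying space of a simplicial group of class less than $r$ factors through $T_rY$. We conclude:
\begin{equation}\label{obstr}
\begin{gathered}\text{if $\pi_{n+d}S^n$ has a non-zero element of weight $r$ and $d\leq k$,}\\ \text{then $\tau S^n$ has no model of class less than $r$.}\end{gathered}
\end{equation}

Let $M$ be the mod $2$ Moore spectrum, with cofiber sequence $S\xrightarrow{\iota}M\xrightarrow{q}S^1$. Let $M^m=S^m\cup_2e^{m+1}$. There is a map $A\colon\Sigma^8M\to M$ which is an isomorphism in $K$-theory \cite{AdJ} and has Adams filtration $4$, see \cite[\S2]{BHHM}.

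\begin{lem}\label{desusp}
For $m\geq7$, the map $A$ desuspends to a map $M^{m+8}\to M^m$ of weight $16$. For $n\geq6$, the map $qA$ desuspends to a map $M^{n+7}\to S^n$ of weight $16$.
\end{lem}

\begin{proof}
At $p=2$ each $\bar J_i\wedge M$, $i\geq0$, is a wedge of suspensions of $H\F_2$, by Proposition \ref{adams}. The map $A$ is a composite of four maps which are zero in mod $2$ cohomology. So $A$ lifts to $J_{16}\wedge M$, and $qA$ lifts to $J_{16}\wedge S^1$.

Let $X$ be $d$-connective with $d\geq6$. By Corollary \ref{layers} (1), every $D_j\Phi_{16}(X)$ with $j\geq2$ is $(2d+2)$-connective. Hence a map from a complex of dimension $\leq2d+2$ to $\Omega^\infty(J_{16}\wedge X)$ lifts to $\Phi_{16}X$. The required inequalities are $m+9\leq2m+2$ and $n+8\leq2n+2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $d_1,d_2,\ldots$ be the sequence $1,2,3,7,9,10,11,15,\dots$ of positive integers congruent to $1,2,3$ or $7$ modulo $8$. By (\ref{obstr}) it suffices to find, for each $s\geq1$, a non-zero element of weight $2^s$ in $\pi_{n+d_s}S^n$. For $s\leq3$ we take $\eta^s$.

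Let $\tilde\eta\in\pi_2M$ satisfy $q\tilde\eta=\eta$. Let $x$ be one of
$$\iota,\quad\tilde\eta,\quad\tilde\eta\eta,\quad\tilde\eta\eta^2.$$
These have degrees $e=0,2,3,4$. They are represented by maps $S^{m+e}\to M^m$ of weights $1,2,4,8$ for $m\geq7$. For $a\geq1$, Lemma \ref{desusp} gives a composite
$$S^{n+8a-1+e}\xrightarrow{\;x\;}M^{n+8a-1}\xrightarrow{A^{a-1}}M^{n+7}\xrightarrow{\;qA\;}S^n.$$
These composites lie in the stems $d_s$ and have weight $2^s$, for $s=4a,\dots,4a+3$.

We check, following Adams, that $qA^ax$ is stably non-zero. The groups $KO_eM$ for $e=0,2,3,4$ are $\Z/2,\Z/4,\Z/2,\Z/2$, and they are generated by the image of $x$. The map $A$ is an isomorphism in $KO$-homology as well, so $A^ax$ generates $KO_{8a+e}M$. If $qA^ax=0$, then $A^ax=\iota y$ for some element $y$ of the finite group $\pi_{8a+e}S$. A generator of $KO_{8a+e}M$ would then come from the torsion subgroup of $\pi_{8a+e}KO$. In the four cases this subgroup is $0,\Z/2,0,0$, which is a contradiction.
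\end{proof}

\begin{rem}\label{n2}
The formula $c(n,k)=2^{\sigma(k)}$ does not hold for all $n\geq2$. The composite of four Hopf maps is non-zero in $\pi_6S^2$ \cite{To}, and it has weight $16$. By (\ref{obstr}) and Curtis's bound, $c(2,4)=16$, whereas $2^{\sigma(4)}=8$.
\end{rem}

\end{document}
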